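\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{Interface motion from unbalanced Glauber-Kawasaki dynamics at fixed rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the motion of an interface from one fixed Glauber-Kawasaki dynamics on $\Z^d$, $d\ge1$. Earlier derivations send the ratio of the exchange rate to the flip rate to infinity. Here this ratio is a large constant, and only space and time are rescaled. The flip rates are bistable and unbalanced, and the weaker phase is the empty state. For all times and arbitrary open initial regions, the occupied region moves in the viscosity sense with a normal velocity that depends only on the normal direction. Inside this region the system is in a nontrivial stationary state. Planar fronts stay within $t^{1/2+\delta}$ of their limit.

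The flip rates need not be attractive. The proof starts from a formula for the derivative of the semigroup, which shows that the exchanges make the process stochastically monotone for arbitrary flip rates, provided that the range of the exchanges covers the range of the flip rates.
\end{abstract}

\section{Introduction}

Funaki, van Meurs, Sethuraman and Tsunoda \cite{FMST} proved that the interface between the two phases of an unbalanced Glauber-Kawasaki dynamics moves with constant speed. In their theorem, as in the derivations of curvature flows in \cite{Bon,F,FT,HD,KS}, the ratio of the exchange rate to the flip rate diverges with the size of the system. The particle system therefore changes along the limit, and its interface is inherited from a reaction-diffusion equation. The problem behind these works is to obtain interface motion from a fixed dynamics by rescaling space and time only; see \cite{Sp}. We do this for unbalanced dynamics whose weaker phase is the empty state.

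\subsection{The Glauber-Kawasaki dynamics}

Configurations are elements $\eta$ of $\{0,1\}^{\Z^d}$, and we identify $\eta$ with its set of occupied sites. We write $\eta^{x,y}$ for $\eta$ with the values at $x$ and $y$ exchanged, and $\eta^x$ for $\eta$ with the value at $x$ flipped. Let
\[
 L_KF(\eta)=\frac12\sum_{x,y}p(y-x)\{F(\eta^{x,y})-F(\eta)\},\qquad
 L_GF(\eta)=\sum_xc_x(\eta)\{F(\eta^x)-F(\eta)\}.
\]
The kernel $p\ge0$ is symmetric and finitely supported, with $p(0)=0$, $p(e_i)>0$ and $\sum_xp(x)x_ix_j=2\delta_{ij}$. The choice in \cite{FMST} is $p(x)=1_{\{|x|=1\}}$. The rate $c_x$ is the translate by $x$ of
\[
 c(\eta)=c^+(\eta)(1-\eta(0))+c^-(\eta)\eta(0),
\]
where $c^+\ge0$ and $c^->0$ are local functions which do not depend on $\eta(0)$.

As in \cite{FMST}, the process $\eta^N(t)$ has generator $L_N=\frac{N^2}{\sqrt K}L_K+\sqrt KL_G$. There it is assumed that $K\le\delta\sqrt{\log N}$. We take instead
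\[
 K=N^2/\ell^2\qquad\text{with $\ell$ fixed.}
\]
Then $L_N=\frac N\ell L$, where
\begin{equation}\label{L}
 L=\ell^2L_K+L_G
\end{equation}
does not depend on $N$. Thus $\eta^N$ is a fixed process observed on the Euler scale.

Let $\nu_u$ be the Bernoulli measure with density $u$, and let $f(u)=E^{\nu_u}[(1-2\eta(0))c(\eta)]$. Our assumptions are the following.
\begin{itemize}
\item[(BS)] $f$ has exactly three zeros $0\le\alpha_-<\alpha_*<\alpha_+<1$ in $[0,1]$, with $f'(\alpha_\pm)<0<f'(\alpha_*)$.
\item[(UB)] $\int_{\alpha_-}^{\alpha_+}f(u)\,du>0$.
\item[(AB)] $\alpha_-=0$. Equivalently, $c^+(\emptyset)=0$, so that the empty configuration is absorbing.
\item[(R)] If $y\ne0$ and $p(y)=0$, then $c^+$ is nondecreasing and $c^-$ is nonincreasing in $\eta(y)$.
\end{itemize}
Condition (R) is void when $c^\pm$ depend only on sites in the support of $p$. For the kernel of \cite{FMST} it allows all nearest neighbour flip rates, and also all attractive rates of any range. An example is
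\[
 c^+=\beta\,\eta(e_1)\eta(-e_1),\qquad c^-=1+\gamma\sum_{|y|=1}\eta(y),
\]
with $\beta>9/2$ and small $\gamma\ge0$. For $\gamma=0$ this is a sexual reproduction model as in \cite{DN}. For $\gamma>0$ crowding increases the death rate, and the flip rates are not attractive.

\subsection{The limiting equation: a direction-dependent speed}

If $\ell\to\infty$, then on the spatial scale $\ell$ the density of the process \eqref{L} solves
\begin{equation}\label{RD}
 \partial_tu=\Delta u+f(u);
\end{equation}
see \cite{DFL}. This equation has a travelling wave from $\alpha_+$ to $\alpha_-$ with speed $c_*>0$, and the limit in \cite{FMST} is Huygens' principle $V=c_*$.

For fixed $\ell$ the lattice and the correlations survive in the limit. The normal velocity becomes a positive Lipschitz function of the outward normal $n$,
\begin{equation}\tag{$P^\ell$}\label{P}
 V=c_\ell(n).
\end{equation}
We describe this flow by its arrival time. Let $H_\ell(q)=|q|\,c_\ell(q/|q|)$, with $H_\ell(0)=0$. For a nonempty open set $G_0\subset\R^d$, let $\Theta$ be the continuous viscosity solution \cite{CIL} of
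\begin{equation}\label{HJ}
 H_\ell(\nabla\Theta)=1\ \text{ in }\R^d\setminus\overline{G_0},\qquad 0\le\Theta\le C\dist(\cdot,G_0)\ \text{ for some }C.
\end{equation}
Existence and uniqueness are part of Section \ref{s:HJ}. The solution of \eqref{P} is $G_t=\{\Theta<t\}$ for $t>0$. By comparison, $G_t$ lies between the neighbourhoods of $G_0$ of radii $t\min c_\ell$ and $t\max c_\ell$.

\subsection{Main result: the hydrodynamic limit}

Let $\alpha^N(t)=N^{-d}\sum_{x\in\eta^N(t)}\delta_{x/N}$ be the empirical measure. Our assumption on the initial law is:
\begin{itemize}
\item[(IP)] There is a continuous $u_0:\R^d\to[0,1]$ with $G_0=\{u_0>0\}\neq\emptyset$ such that $\eta^N(0)\subset N\overline{G_0}$, and the law of $\eta^N(0)$ stochastically dominates the product measure with means $u_0(x/N)$.
\end{itemize}
This includes the product measure itself and the deterministic configuration $\Z^d\cap NG_0$. No regularity of $G_0$ is required.

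\begin{thm}[Hydrodynamic limit]\label{t:main}
Assume {\rm(BS), (UB), (AB)} and {\rm(R)}. There is $\ell_0$ such that for each $\ell\ge\ell_0$ there are a Lipschitz function $c_\ell:S^{d-1}\to(0,\infty)$ and a translation invariant stationary measure $\nu^\ell$ of density $\rho_\ell>0$ with the following properties. Let $K=N^2/\ell^2$, assume {\rm(IP)}, and let $t>0$.
\begin{enumerate}
\item If $A\subset\{\Theta<t\}$ is compact, then the restrictions to $NA$ of the law of $\eta^N(t)$ and of $\nu^\ell$ are at total variation distance $O(N^{-k})$ for every $k$. If $A\subset\{\Theta>t\}$ is compact, then $\PP(\eta^N(t)\cap NA\ne\emptyset)=O(N^{-k})$ for every $k$.
\item For all $\phi\in C_c(\R^d)$ and $\gamma>0$,
\[
 \lim_{N\to\infty}\PP\Big(\Big|\langle\alpha^N(t),\phi\rangle-\rho_\ell\int_{G_t}\phi\,dv\Big|>\gamma\Big)=0 .
\]
\end{enumerate}
Moreover, $c_\ell\to c_*$ uniformly and $\rho_\ell\to\alpha_+$ as $\ell\to\infty$.
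\end{thm}

\subsection{Structure of the proof of Theorem \ref{t:main}}

From now on we place the particles on $\LL=\ell^{-1}\Z^d$. We denote the process generated by $L$ by $\eta_t$ and its semigroup by $P_t$. Let $\one$ be the full configuration, and set
\[
 m_t(\eta;x)=\E_\eta[\eta_t(x)],\qquad \rho(t)=m_t(\one;0).
\]
With $\e=K^{-1/2}$, the process $\eta^N(t)$ is $\eta_{t/\e}$, and $x\in\LL$ has macroscopic position $\e x$.

The first ingredient is a comparison principle for the particle system itself.

\begin{thm}[Monotonicity]\label{t:mono}
Assume {\rm(R)}, and that $\ell^2p(y)\ge\|c\|_\infty$ whenever $p(y)>0$. Then $P_t$ maps increasing functions to increasing functions.
\end{thm}

The second ingredient, Theorem \ref{t:inv} below, says that a large enough supply of droplets brings a linearly growing ball into the state $\nu^\ell$. The third is the existence of the speed. For $n\in S^{d-1}$ and $h\in\R$, let $\HH_h=\{x\in\LL:x\cdot n\le-h\}$.

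\begin{thm}[Planar fronts]\label{t:planar}
Assume {\rm(BS), (UB), (AB)} and {\rm(R)}, and let $\ell\ge\ell_0$. There is a Lipschitz function $c_\ell>0$ with the following property. For every $\delta>0$ there are $\gamma,t_0>0$ such that for all $n$ and all $t\ge t_0$,
\begin{align*}
 m_t(\HH_h;0)&\le e^{-t^\gamma}&&\text{if }h\ge c_\ell(n)t+t^{1/2+\delta},\\
 |m_t(\HH_h;0)-\rho_\ell|&\le e^{-t^\gamma}&&\text{if }h\le c_\ell(n)t-t^{1/2+\delta}.
\end{align*}
\end{thm}

Because of bistability, a half-space may advance faster than the union of the droplets it contains. Subadditivity for growth from a point therefore does not give Theorem \ref{t:planar}. We show instead that the region around any particle reaches equilibrium shortly afterwards (Lemma \ref{l:thin}). This makes the occupation time of a site concentrated, and concentration makes the travel time of a planar front almost additive. Theorem \ref{t:main} follows by a viscosity argument.

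\subsection{Discussion}

Assumption (AB) cannot be dropped when $\ell$ is fixed. If $\alpha_->0$, droplets of the stronger phase nucleate everywhere and there is no macroscopic interface; see Remark \ref{r:erg}. For the same reason the initial region is $\{u_0>0\}$, and not $\{u_0>\alpha_*\}$ as in \cite{FMST}. Theorem \ref{t:main} thus concerns the endpoint $K\asymp N^2$ of the scaling in \cite{FMST}, and does not contain the theorem proved there.
\smallskip

Next we compare with earlier work at fixed rates. Durrett and Neuhauser \cite{DN} used \eqref{RD} and a block construction to prove the existence of nontrivial stationary measures for large $\ell$. Lemma \ref{l:block}(1) is a version of their construction. Shape theorems are known for additive growth models; see \cite{DS} and its references. For non-additive monotone growth in the plane, half-space velocities were obtained by Bohman and Gravner \cite{BG} and by Gravner and Griffeath \cite{GG}, for models in which occupied sites stay occupied. Birkner, Callegaro and \v Cern\'y \cite{BCC} recently obtained spreading speeds without monotonicity, in discrete time and in dimension one.

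The passage from a martingale estimate for planar fronts to a possibly nonconvex Hamilton-Jacobi equation is the strategy of Armstrong and Cardaliaguet \cite{AC}. Their martingale estimate goes back to Kesten \cite{Ke}, and Zhang and Zlato\v s \cite{ZZ} adapted their strategy to ignition equations in random media. Section \ref{s:HJ} follows the approach of Barles and Souganidis \cite{BS}. General criteria for the attractiveness of systems with births, deaths and jumps are given in \cite{Bor,GLS}. We have not found Theorem \ref{t:mono} stated elsewhere. The formula behind it is an analogue of the Helffer-Sj\"ostrand representation \cite{HS}.
\smallskip

Three questions remain open. We do not treat flip rates which violate (R). We do not know whether $H_\ell$ is convex, in which case $G_t$ would be the Minkowski sum of $G_0$ and a dilated convex body. Finally, our method gives nothing for balanced rates.
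\smallskip

Section \ref{s:meso} proves Theorem \ref{t:mono} and collects the estimates which use \eqref{RD}. Section \ref{s:inv} proves Theorem \ref{t:inv}, and Section \ref{s:planar} proves Theorem \ref{t:planar}. Section \ref{s:pf} completes the proof of Theorem \ref{t:main}.

\section{Monotonicity and estimates on the mesoscopic scale}\label{s:meso}

We write $C$ and $\kappa$ for large and small positive constants which may change from line to line, $B(x,\varrho)$ for a closed Euclidean ball, and $\langle v\rangle=\sqrt{1+|v|^2}$. Assumption (AB) is not needed in Sections \ref{s:meso} and \ref{s:inv}.

We use the usual graphical construction. Each pair of sites carries Poisson exchange marks. Each site $x$ carries flip marks at rate $\|c\|_\infty$, with labels uniform in $[0,\|c\|_\infty]$, and it flips when the label is below $c_x$. The \emph{influence set} of $(x,t)$ is obtained by following the exchange marks backwards in time, and adding at each flip mark the sites on which the rate depends. The initial values on this set and the marks determine $\eta_t(x)$. The expected number of backward paths, weighted by $e^{2\cdot\text{length}}$, is at most $e^{Ct}$. Hence for fixed $\ell$ there is $C_0\ge1$ such that
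\begin{equation}\label{FS}
 \PP\big(\text{the influence set of $(x,t)$ leaves }B(x,\varrho)\big)\le e^{-\varrho}\quad\text{if }\varrho\ge C_0(t+1).
\end{equation}

\subsection{Proof of Theorem \ref{t:mono}}

Let $\eta^{y\to a}$ be $\eta$ with the value at $y$ set to $a$, and let $\nabla_yF(\eta)=F(\eta^{y\to1})-F(\eta^{y\to0})$. For $x\ne y$ define
\[
 b_x(y,\eta)=(1-2\eta(x))\nabla_yc_x(\eta),\qquad
 \mathcal V(y,\eta)=\sum_{x\ne y}b_x(y,\eta)-c^+_y(\eta)-c^-_y(\eta).
\]
By Russo's formula and translation invariance,
\begin{equation}\label{Russo}
 E^{\nu_u}[\mathcal V(y,\cdot)]=f'(u).
\end{equation}

We define a \emph{tagged process} $(Y_t,\zeta_t)$, in which the site $Y_t$ carries a tag in place of a value. In the state $(y,\eta)$ it makes the following transitions.
\begin{itemize}
\item The contents of two sites $x,x'$, one of which may be the tag, are exchanged at rate $\ell^2p(\ell(x'-x))$. For the exchange of the tag with the content of $x$, the term $b_x(y,\eta)$ is added to this rate.
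\item A site $x\ne y$ flips at rate $c_x(\eta^{y\to1-\eta(x)})$.
\end{itemize}
Under the assumptions of Theorem \ref{t:mono} all these rates are nonnegative. Indeed, $|b_x|\le\|c\|_\infty$ always, and $b_x\ge0$ by (R) when $p(\ell(x-y))=0$.

\begin{lem}\label{l:HS}
For every local function $F$,
\[
 \nabla_yP_tF(\eta)=\E_{(y,\eta)}\Big[e^{\int_0^t\mathcal V(Y_s,\zeta_s)ds}\,\nabla_{Y_t}F(\zeta_t)\Big].
\]
\end{lem}

\begin{proof}
By \eqref{FS} and its analogue for the tagged process, it suffices to work on a finite torus. Let $\mathcal A$ be the generator of the tagged process, and regard $\nabla F$ as a function of $(y,\eta)$. We claim that
\[
 \nabla LF=(\mathcal A+\mathcal V)\nabla F.
\]
Applied to $P_tF$, this gives the lemma by the Feynman-Kac formula.

An exchange which does not involve $y$ commutes with $\nabla_y$. For the exchange of $x$ and $y$, we have $\nabla_y[F(\eta^{x,y})]=\nabla_xF(\eta^{y\to\eta(x)})$. This is the value of $\nabla F$ after the tag has been exchanged with the content of $x$. The flip at $y$ contributes $-(c_y^++c_y^-)\nabla_yF$.

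For the flip at $x\ne y$ we use the product rule
\[
 \nabla_y(gh)=g(\eta^{y\to1-a})\nabla_yh+h(\eta^{y\to a})\nabla_yg,
\]
which holds for both $a=0$ and $a=1$. We take $g=c_x$ and $h=F(\eta^x)-F(\eta)$, and we choose $a=\eta(x)$. Since $h=(1-2\eta(x))\nabla_xF$, the result is
\[
 c_x(\eta^{y\to1-\eta(x)})\{\nabla_yF(\eta^x)-\nabla_yF(\eta)\}+b_x(y,\eta)\,\nabla_xF(\eta^{y\to\eta(x)}).
\]
The first term is the flip of the tagged process. The second is $b_x$ times the exchange of the tag with $x$, plus $b_x\nabla_yF$. Summing all terms proves the claim.
\end{proof}

If $F$ is increasing, the right-hand side in Lemma \ref{l:HS} is nonnegative. This proves Theorem \ref{t:mono}. From now on $\ell$ is large enough for that theorem to apply.

By \cite{KKO}, two ordered configurations have an order preserving Markov coupling along any arithmetic sequence of times. Also, if two laws are stochastically ordered, then the total variation distance of their restrictions to a finite set is at most the sum over that set of the differences of their means. We use these facts without further mention.

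Let
\[
 Q_t^\eta(y,x)=\nabla_ym_t(\eta;x)=\E_{(y,\eta)}\big[e^{\int_0^t\mathcal V};\,Y_t=x\big]\ge0.
\]
The potential $\mathcal V$ is bounded. The process $Y$ has jumps of size $O(1/\ell)$, and bounded drift and variance. Hence for all $a,T>0$, uniformly in $\ell$, $\eta$ and $y$,
\begin{equation}\label{Qtail}
 \sum_xe^{a|x-y|}Q_t^\eta(y,x)\le C(a,T)\qquad(t\le T).
\end{equation}
If $\eta\le\xi$, then adding the particles of $\xi\setminus\eta$ one at a time gives
\begin{equation}\label{tele}
 m_t(\xi;x)-m_t(\eta;x)=\sum_{y\in\xi\setminus\eta}Q_t^{\eta(y;\cdot)}(y,x),
\end{equation}
where the configurations $\eta(y;\cdot)$ lie between $\eta$ and $\xi$ and do not depend on $x$.

\subsection{The limit $\ell\to\infty$ on a bounded time interval}

A sequence of configurations $\eta^\ell$ has \emph{profile} $u_0$ if $\ell^{-d}\sum_{x\in\eta^\ell}\delta_x\to u_0\,dv$ vaguely. Every sequence has a subsequence with a profile. Let $u$ solve \eqref{RD} with initial value $u_0$, and let $B_s$ be the Brownian motion with generator $\Delta$. The first part of the next lemma is a form of the theorem of \cite{DFL}. We include the proof because we need it for the tagged process.

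\begin{lem}\label{l:hydro}
Let $\eta_0=\eta^\ell$ have profile $u_0$, let $y^\ell\to v$, and let $t>0$.
\begin{enumerate}
\item $\eta_t$ has profile $u(t,\cdot)$ in probability.
\item For continuous $w$ of at most exponential growth,
\[
 \sum_xw(x)Q_t^{\eta^\ell}(y^\ell,x)\to\E_v\big[e^{\int_0^tf'(u(s,B_s))ds}\,w(B_t)\big].
\]
\end{enumerate}
The same holds if $\LL$ is translated by an $\ell$-dependent vector.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $k$ labels $X^i$ start from distinct sites of $\Z^d$ and move by exchanges with rates $p$. We show that their law at time $s$ is within $o(1)$ in total variation of that of independent walks as $s\to\infty$, uniformly in the starting sites. This is classical; compare \cite{DP}.

Couple the labels with independent walks $\tilde X^i$, where $\tilde X^i$ copies the jumps of $X^i$ unless $p(X^i-X^j)>0$ for some $j$. The generator of $X^i-X^j$, applied to the Euclidean norm, is nonnegative, and it is bounded below on the support of $p$. So the expected time spent in this support is $O(\sqrt s)$, and the martingale $X^i-\tilde X^i$ has variance $O(\sqrt s)$. At time $s-s^{0.9}$, with probability tending to one, we therefore have $|X^i-\tilde X^i|\le s^{0.3}$ and $|\tilde X^i-\tilde X^j|\ge s^{0.49}$ for $i\ne j$. In the remaining time the labels stay apart with probability tending to one, so they move independently. The local central limit theorem finishes the step.

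\emph{Step 2.} Fix $\delta>0$. For $s>\delta$, let $\bar\eta_s$ be the function obtained by applying $e^{\delta\Delta}$ to the empirical measure of $\eta_{s-\delta}$. With probability $1-O(\delta)$, no flip mark lies on $k$ given backward exchange paths during $[s-\delta,s]$. So by Step 1, given the past $\F_{s-\delta}$, the values of $\eta_s$ at $k$ distinct sites $x_i$ are within $O(\delta)+o(1)$ of independent Bernoulli variables with means $\bar\eta_s(x_i)$. For $\phi\in C_c^\infty$ it follows that
\[
 \ell^{-d}\sum_x\phi(x)\big\{(1-2\eta_s(x))c_x(\eta_s)-f(\bar\eta_s(x))\big\}
\]
has second moment $O(\delta)+o(1)$. In Dynkin's formula for $\ell^{-d}\sum_x\phi(x)\eta_t(x)$, the exchanges act on $\phi$ as $\Delta+o(1)$, and the martingale has variance $O(\ell^{-d})$. Hence the empirical measures are tight. Letting $\ell\to\infty$ and then $\delta\to0$, we see that every limit is a $[0,1]$-valued weak solution of \eqref{RD}. This solution is unique, which proves (1).

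\emph{Step 3.} The tagged process differs from the original one by exchanges of the tag which are added or cancelled at a bounded rate, and by the flip rates at boundedly many sites. So Step 2 applies to $\zeta_t$ as well, and $Y$ converges in law to $B$.

Let $a_1,\dots,a_k\in\ell^{-1}\Z^d$ be distinct and nonzero, and let $y=Y_{s-\delta}$. Except with probability $O(\delta)$, the tag and the values at $Y_s+a_i$ are produced from time $s-\delta$ by the exchange marks alone. By time reversal and translation invariance, their joint law is then that of
\[
 \Big(y-X^0,\ \big(\zeta_{s-\delta}(y-X^0+X^i)\big)_{i\le k}\Big),
\]
where $X^0,\dots,X^k$ are labels started from $0,a_1,\dots,a_k$ and moved for time $\delta$. Step 1 and \eqref{Russo} give
\[
 \E\big[\mathcal V(Y_s,\zeta_s)-f'(\bar\zeta_s(Y_s))\mid\F_{s-\delta}\big]=O(\delta)+o(1).
\]
Put $Z_s=\mathcal V(Y_s,\zeta_s)-f'(u(s,Y_s))$. By Step 2, for each $s>0$ we have $\E|\E[Z_s\mid\F_{s-\delta}]|\to0$ as $\ell\to\infty$ and then $\delta\to0$. Since
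\[
 \E\Big(\int_0^tZ_s\,ds\Big)^2\le C\delta+C\int_\delta^t\E\big|\E[Z_s\mid\F_{s-\delta}]\big|\,ds,
\]
we get $\int_0^tZ_s\,ds\to0$ in $L^2$. Together with \eqref{Qtail}, this proves (2).
\end{proof}

\subsection{Seeds}

Fix $\alpha\in(\alpha_*,\alpha_+)$. Given an integer $R$, tile $\R^d$ by cubes of side $1/R$. We call $z\in\Z^d$ a \emph{seed} of $\eta$ if, in each cube which meets $B(z,R)$, at least a fraction $\alpha$ of the sites is occupied. This is an increasing event. We write $\lfloor y\rfloor\in\Z^d$ for the coordinatewise integer part of $y$.

\begin{lem}\label{l:block}
Let $0<c'<c_*$. For every large integer $T$ there are $R$, $a>0$ and $M\ge1$ such that, for every $b>0$ and all large $\ell$, the following hold.
\begin{enumerate}
\item From any initial configuration, $(\eta_{kT})_k$ can be coupled with independent site percolation on the points $(z,k)$, each closed with probability $b$, in the following way. If $z$ is a seed of $\eta_{(k-1)T}$, $|z'-z|\le c'T$ and $(z',k)$ is open, then $z'$ is a seed of $\eta_{kT}$.
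\item The sum $\sum_xe^{a|x-y|}Q_T^\eta(y,x)$ is always at most $M$. It is at most $e^{-1}$ if $\lfloor y\rfloor$ is a seed of $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha'=(\alpha+\alpha_+)/2$. We claim that, for small $a$, large $T$ and then large $R$, every $u_0$ with averages at least $\alpha$ on the cubes meeting $B(0,R)$ satisfies
\begin{align}
 u(T,v)&\ge\alpha'&&\text{for }|v|\le R+c'T+\sqrt d,\label{A}\\
 \E_v\big[e^{\int_0^Tf'(u(s,B_s))ds+a|B_T-v|}\big]&\le\tfrac14&&\text{for }|v|\le\sqrt d.\label{B}
\end{align}
Fix $T$, let $R\to\infty$, and centre at $v$. Weak-$*$ convergence of the initial values implies locally uniform convergence of the solutions for positive times. So it suffices to prove strict inequalities for the limiting initial values.

For \eqref{A}, the limit is at least $\alpha$ on a half-space within distance $c'T+\sqrt d$ of $v$. By \cite{FM}, the solution with initial value $\alpha1_{\{v\cdot n\le0\}}$ tends to $\alpha_+$ uniformly on $\{v\cdot n\le c''t\}$ for every $c''<c_*$. This gives \eqref{A} for large $T$. For \eqref{B}, the limit is at least $\alpha$ everywhere, so $u(s,\cdot)\to\alpha_+$ uniformly as $s\to\infty$. The expectation is then at most $Ce^{(f'(\alpha_+)/2+Ca^2)T}$, which is small if $a$ is small and $T$ is large.

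Part (2) follows from \eqref{Qtail}, \eqref{B} and Lemma \ref{l:hydro}(2), by passing to subsequences with a profile. In the same way, \eqref{A} and Lemma \ref{l:hydro}(1) give the following. If $z$ is a seed of $\eta_0$ and $|z'-z|\le c'T$, then with probability tending to one, uniformly in $\eta_0$, all cubes meeting $B(z',R)$ have density at least $\alpha'-o(1)$ at time $T$.

To localize this event, let $\chi_t(x)$ be the indicator that the influence set of $(x,t)$ leaves $B(z',\varrho)$. Inside this ball, $\chi$ starts from zero, is moved by the exchange marks, and at a flip mark takes the maximum over the dependence range. Let $\phi$ be $e^{-\langle v-z'\rangle}$ times a smooth cutoff to $B(z',\varrho-1)$, and let $I_t=\ell^{-d}\sum_x\phi(x)\chi_t(x)$. The drift of $I_t$ is at most $CI_t+C\varrho^de^{-\varrho}+o(1)$, and its martingale part tends to zero. By Gronwall's lemma we can fix $\varrho$, independently of $\ell$, such that with probability tending to one $\chi_T$ has density less than $(\alpha'-\alpha)/2$ in all the above cubes.

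Thus, with probability tending to one, the particles of $\eta_T$ with $\chi_T=0$ already make $z'$ a seed. Given $\eta_0$, this event depends only on the marks in $B(z',\varrho+1)$. A family of events with bounded range of dependence and probabilities close to one dominates an independent family with probabilities close to one \cite{LSS}. Applying this at each step, conditionally on the past, proves (1).
\end{proof}

\section{Invasion by the stronger phase}\label{s:inv}

Fix $c'=c_*/2$, and fix $T,R,a,M$ as in Lemma \ref{l:block} with $c'T\ge2\sqrt d$. We say that $\eta$ is \emph{$r$-rich} in a ball if the ball contains at least $r$ seeds which lie on one line parallel to $e_1$, at even mutual distances.

By monotonicity, the law of the process started from $\one$ decreases to a translation invariant stationary measure $\nu^\ell$. Let $\rho_\ell=\lim_{t\to\infty}\rho(t)$ be its density.

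\begin{thm}\label{t:inv}
Assume {\rm(BS), (UB)} and {\rm(R)}. There is $\ell_0$ such that for $\ell\ge\ell_0$ we have $\rho_\ell>0$, and there are $C,\kappa$ with the following property. If $r,\varrho\ge1$ and $\eta$ is $r$-rich in $B(x,\varrho)$, then
\[
 |m_t(\eta;y)-\rho_\ell|\le Ce^{-\kappa r}\qquad\text{whenever }t\ge C(\varrho+|y-x|).
\]
In particular,
\begin{equation}\label{rho}
 0\le\rho(t)-\rho_\ell\le Ce^{-\kappa t}.
\end{equation}
\end{thm}

We use standard estimates for oriented site percolation on $\{(j,i)\in\Z^2:i+j\text{ even}\}$, with steps $(\pm1,1)$; see \cite{Du}. Let $\xi_k^A$ be the set reached at time $k$ from $A\subset2\Z$, and let $\tau^A$ be its extinction time. For every $q>0$, if the probability $b$ of a closed site is small enough, then
\begin{gather}
 \PP(\tau^{\{0\}}=k)\le q^k,\qquad \PP(\tau^A<\infty)\le Ce^{-\kappa|A|},\label{P1}\\
 \PP\big(\tau^{\{0\}}=\infty,\ \xi_k^{\{0\}}\ne\xi_k^{2\Z}\text{ on }[-k/2,k/2]\big)\le Ce^{-\kappa k}.\label{P2}
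\end{gather}
If $\gamma_i\in\Z^d$ and $|\gamma_{i+1}-\gamma_i|_\infty\le1$, then the points $(\gamma_i+je_1,i)$ with $i+j$ even form a copy of this lattice, which we call a \emph{sheet}. By Lemma \ref{l:block}(1), an open path in a sheet which starts at a seed consists of seeds. Taking $\gamma$ constant and $q$ small, we obtain for large $k$:
\begin{equation}\label{oneseed}
 \text{if $z$ is a seed of $\eta_0$, then }\ \PP\big(\eta_{kT}\text{ is $k/8$-rich in }B(z,k)\big)\ge\tfrac12 .
\end{equation}
Indeed, by \eqref{P1} and time reversal, each site of the correct parity belongs to $\xi_k^{2\Z}$ with probability at least $1-2q$, and we apply \eqref{P2} and Markov's inequality.

\begin{proof}[Proof of Theorem \ref{t:inv}]
Let $\Lambda=2(1+\log M)/a$, and choose $\delta>0$ with $1-\delta-\delta\log M\ge\frac12$. Fix an integer $J_0\ge100(\Lambda+\sqrt d)$, and put $k_1=\lfloor t/T\rfloor$ and $k_0=\lfloor k_1/J_0\rfloor$. Note that $r\le\varrho+1\le Ck_1$.

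Call a sequence $(z_k)_{k_1-k_0\le k\le k_1}$ in $\Z^d$ \emph{admissible} if it ends at $\lfloor y\rfloor$ and has total length at most $(\Lambda+\sqrt d)k_0$. There are at most $C_1^{k_0}$ admissible sequences, where $C_1$ does not depend on $\ell$. We choose $q\le\frac14$ small enough for \eqref{oneseed} and such that $2C_1q^{\delta/2}\le e^{-1}$. We then choose $b$, and finally $\ell_0$.

\emph{Step 1. Except with probability $Ce^{-\kappa r}$, every admissible sequence has at most $\delta k_0$ indices $k<k_1$ for which $z_k$ is not a seed of $\eta_{kT}$.}

Extend the percolation to negative times. Let $\sigma(z,k)$ be the least $j\ge1$ such that no open backward path from $(z,k)$ with steps $\pm e_1$ has $j$ points. The event $\{\sigma(z,k)=j\}$ depends only on the time levels $k-j+1,\dots,k$. By \eqref{P1}, after decreasing $b$, it has probability at most $q^j$.

Suppose that $\sigma(z_k,k)<\infty$ for more than $\delta k_0$ indices of a given sequence. Select the largest such index, discard the $\sigma$ levels which it uses, and repeat. This gives events on disjoint sets of levels, with $\sum\sigma\ge\delta k_0$. These events are independent. Summing over the selected indices and the values of $\sigma$, we bound the probability by
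\[
 q^{\delta k_0/2}\Big(1+\sum_{j\ge1}q^{j/2}\Big)^{k_0}\le(2q^{\delta/2})^{k_0}.
\]
The sum over admissible sequences is at most $e^{-k_0}$.

It remains to show that, except with probability $Ce^{-\kappa r}$, every $(z,k)$ with $k_1/2\le k\le k_1$, $|z-y|\le k_1/50$ and $\sigma(z,k)=\infty$ is a seed. Let $z^0$ be one of the given seeds, and let $A\subset2\Z$ be the set of their offsets from $z^0$. Since $t\ge C(\varrho+|y-x|)$, there is a sheet through $(z,k)$ such that $\gamma_i=z^0$ for $i\le k_1/8$, and $\gamma_i$ is constant and equal to $z$ or $z-e_1$ for $i\ge k-k_1/8$.

The event $\{\tau^A\le k_1/8\}$ is the same for all these sheets, and has probability at most $Ce^{-\kappa r}$. In each sheet, the following events have probability at most $Ce^{-\kappa k_1}$:
\begin{itemize}
\item the cluster of some point of $A$ dies after time $k_1/8$;
\item the event in \eqref{P2} occurs at time $k$ for some point of $A$;
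\item the backward cluster of $(z,k)$ in the sheet is finite, but lives at least $k_1/8-1$ steps.
\end{itemize}
There are only $O(k_1^{d+1})$ sheets. Outside all these events, some point of $A$ has an infinite cluster, and $\sigma(z,k)=\infty$ implies that $(z,k)$ is reached from time $0$ in the sheet. By the event excluded through \eqref{P2}, it is then reached from $A$. This completes Step 1.

\emph{Step 2. Contraction.} Start a second copy of the process from $\one$ at time $(k_1-k_0)T$, and couple it monotonically with $\eta$ at the times $kT$. Let $\mathcal D_k\ge0$ be the difference of the two configurations at time $kT$. Let $g_k(x')=e^{-1}$ if $\lfloor x'\rfloor$ is a seed of $\eta_{kT}$, and $g_k(x')=M$ otherwise. Define random weights by
\[
 W_{k_1-k_0}(x')=e^{-a|x'-y|/2},\qquad
 W_{k+1}(x'')=\inf_{x'}\frac{W_k(x')\,e^{a|x''-x'|}}{g_k(x')}.
\]
The weight $W_{k+1}$ is known at time $kT$. By \eqref{tele} and Lemma \ref{l:block}(2), the process $\sum_{x'}W_k(x')\mathcal D_k(x')$ is a supermartingale. Hence $\E[W_{k_1}(y)\mathcal D_{k_1}(y)]\le C$.

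On the other hand, $W_{k_1}(y)$ is at least the infimum of $e^{a\lambda/2}\prod_kg_k(x_k)^{-1}$ over paths $(x_k)$ ending at $y$, where $\lambda$ is the length of the path. If $\lambda\ge\Lambda k_0$, this quantity is at least $e^{k_0}$. Otherwise $(\lfloor x_k\rfloor)$ is admissible, and outside the exceptional event of Step 1 the quantity is at least $e^{(1-\delta)k_0}M^{-\delta k_0}\ge e^{k_0/2}$. Therefore
\[
 0\le\rho(k_0T)-m_{k_1T}(\eta;y)=\E\,\mathcal D_{k_1}(y)\le Ce^{-\kappa r}.
\]
The same bound holds at all sites within distance $\kappa k_1$ of $y$. By \eqref{tele} and \eqref{Qtail}, it persists for the remaining time $t-k_1T$:
\[
 0\le\rho(k_0T+t-k_1T)-m_t(\eta;y)\le Ce^{-\kappa r}.
\]

Apply this to $\eta=\one$, with $r$ and $\varrho$ small multiples of $t$. We get $\rho(kT)-\rho(J_0kT)\le Ce^{-\kappa k}$, and summing along a geometric sequence gives \eqref{rho}. The last display and \eqref{rho} give the main estimate. Finally, when $\eta_0=\one$, every $(z,k)$ with $\sigma(z,k)=\infty$ is a seed. Hence
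\begin{equation}\label{rholow}
 \rho_\ell\ge\alpha(1-2q)>0.\qedhere
\end{equation}
\end{proof}

\begin{rem}\label{r:erg}
Suppose that $\alpha_->0$, so that $c^+(\emptyset)>0$, and start from the empty configuration. For each $z$ there is an event of probability at least $\kappa$, depending only on the marks near $z$, on which $z$ is a seed at time $1$. On this event, particles are created one at a time and moved into place, while no other marks occur nearby. So $\eta_1$ is $\kappa t$-rich in $B(0,t/C)$ except with probability $Ce^{-\kappa t}$. By Theorem \ref{t:inv} and monotonicity, $m_t(\eta;0)\to\rho_\ell$ exponentially fast, uniformly in $\eta$. Thus the hydrodynamic limit is the constant $\rho_\ell$ for every $t>0$. Ergodicity of an attractive model of this kind was proved in \cite{BPSV}.
\end{rem}

\section{Planar fronts}\label{s:planar}

From now on we assume (AB) and fix $\ell\ge\ell_0$. Constants may depend on $\ell$, but not on $n$. For a large integer $r$ we define the \emph{deficiency}
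\[
 D_r(\zeta;y)=\rho(r^3)-m_{r^3}(\zeta;y)\ge0.
\]
When it is small, the process started from $\zeta$ is close to equilibrium at $y$ after time $r^3$.

\subsection{Equilibrium follows closely behind every particle}

\begin{lem}\label{l:thin}
There are $C_2$ and $\kappa_0>0$ such that the following holds for large $r$. Let $s\ge0$ be an integer, let $s'\ge\max(s-1,0)$, and let $|y-x|\le\kappa_0(s'-s+r^3)$. Assume that $s\ge C_2r^2$, or that $\eta_0$ is a half-space. Then
\[
 \E\big[\eta_s(x)\,D_r(\eta_{s'};y)\big]\le Ce^{-\kappa r}.
\]
\end{lem}

\begin{proof}
We first show that every birth has a chance to start an invasion. After a birth at $x'$, the configuration contains a translate of one of finitely many finite patterns with $c^+>0$. By monotonicity we may discard all other particles. With positive probability, the pattern fills any prescribed finite set in unit time: it gives birth repeatedly, and the exchanges move each new particle away and finally put all particles in place. Combining this with \eqref{oneseed}, we find $\pi>0$, independent of $r$, with the following property. If a birth occurs at $x'$ at a stopping time, then with conditional probability at least $\pi$ the configuration is $r$-rich in $B(\lfloor x'\rfloor,8r)$ at time $1+8rT$ later.

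Let $C_3=8T+2$, $C_2=C_3+1$ and $\varrho=C_0(C_2r^2+1)$. Suppose first that $s\ge C_2r^2$. Let $\sigma$ be the first time after $s-C_2r^2$ at which the configuration is $r$-rich in $B(x,2\varrho)$. Consider the $r$ time windows
\[
 I_j=s-1-jC_3r+[0,r],\qquad j=1,\dots,r.
\]
An attempt which starts in one window ends before the next window begins, and before time $s-1$. By the strong Markov property,
\begin{equation}\label{attempts}
 \PP\big(\text{a birth occurs in $B(x,\varrho)$ in every $I_j$, and }\sigma>s-1\big)\le(1-\pi)^r.
\end{equation}

If $\eta_s(x)=1$, we trace an ancestral line of this particle. We follow the exchange marks backwards until its birth, pass to a particle in the dependence range, which exists by (AB), and continue. By \eqref{FS}, the line stays in $B(x,\varrho)$ back to time $s-C_2r^2$, except with probability $e^{-\varrho}$.

A flip mark with label below $\min c^-$ kills any particle it meets. If the line contains no birth during $I_j$, then some exchange path from $B(x,\varrho)$ avoids all such marks for time $r$. This has probability at most $Cr^{2d}e^{-\kappa r}$. With \eqref{attempts} we obtain
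\[
 \PP(\eta_s(x)=1,\ \sigma>s-1)\le Ce^{-\kappa r}.
\]
By the strong Markov property again,
\[
 \E\big[D_r(\eta_{s'};y);\,\sigma\le s-1\big]
 =\E\big[\rho(r^3)-m_{s'+r^3-\sigma}(\eta_\sigma;y);\,\sigma\le s-1\big].
\]
Here $s'+r^3-\sigma\ge s'-s+r^3\ge C(2\varrho+|y-x|)$ if $r$ is large and $\kappa_0$ is small. So Theorem \ref{t:inv} bounds the right-hand side by $Ce^{-\kappa r}$.

Now let $s<C_2r^2$, and let $\eta_0$ be a half-space. If $\eta_0$ has no particle in $B(x,\varrho)$, then $\E\eta_s(x)\le e^{-\varrho}$. Otherwise $\eta_0$ is $r$-rich in $B(x,2\varrho)$, and Theorem \ref{t:inv} applies from time $0$.
\end{proof}

The next lemma says that a configuration of small deficiency near a set catches up with every configuration on that set.

\begin{lem}\label{l:catch}
Let $A\subset\LL$ be finite, and let $A^+$ be the set of sites within distance $2C_0r$ of $A$. For every configuration $\zeta$ and every increasing $F$ with values in $[0,1]$,
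\[
 P_rF(A)\le P_{r^3}F(\zeta)+\sum_{y\in A^+}D_r(\zeta;y)+C|A|e^{-\kappa r}.
\]
\end{lem}

\begin{proof}
By \eqref{FS} and (AB), the process started from $A$ lies in $A^+$ at time $r$, except with probability $C|A|e^{-\kappa r}$. Up to this error, $P_rF(A)\le\E_\one F(\eta_r\cap A^+)$. By \eqref{rho}, we may replace $\eta_r$ here by $\eta_{r^3}$ at a cost of $C|A^+|e^{-\kappa r}$. We may then replace the initial configuration $\one$ by $\zeta$ at a cost of $\sum_{y\in A^+}D_r(\zeta;y)$. Finally, $F(\eta\cap A^+)\le F(\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:planar}}

For $h\ge0$ we define the travel time
\[
 \theta(h)=\frac1{\rho_\ell}\sum_{k\ge0}\big(\rho(k)-m_k(\HH_h;0)\big).
\]
It is nondecreasing in $h$. By Theorem \ref{t:inv}, the $k$th term is at most $Ce^{-\kappa k}$ for $k\ge C(h+1)$. Together with \eqref{FS}, this gives
\begin{equation}\label{thetabd}
 h/C_0-C\le\theta(h)\le C(h+1).
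\end{equation}

Fix $\delta\in(0,1/100)$. Let $J$ be a large integer, and put $r=\lceil J^\delta\rceil$ and $w=J^{1/2+4\delta}$. We consider $h\le J/C_4$, where $C_4$ is so large that $\theta(h)\le J/2$ and the terms with $k\ge J/2$ have sum at most $Ce^{-\kappa J}$. In this proof a quantity is \emph{negligible} if it is at most $Ce^{-\kappa r}$. Polynomial factors in $J$ preserve this property.

\emph{Step 1. Concentration.} Start from $\HH_h$, let $\Phi_j(\zeta)=\sum_{k<j}m_k(\zeta;0)$, and consider the martingale
\[
 \mathcal M_s=\E\Big[\sum_{k<J}\eta_k(0)\Bigm|\F_s\Big]=\sum_{k<s}\eta_k(0)+\Phi_{J-s}(\eta_s),\qquad s=0,\dots,J.
\]
By \eqref{rho}, $\mathcal M_0=\rho_\ell(J-\theta(h))+O(1)$.

Let $s,s'\in[0,J]$ be consecutive integers, in either order, and let $j\le J$. Put $A=\eta_s\cap B(0,C_0(J+1))$. Then $|\Phi_j(A)-\Phi_j(\eta_s)|\le1$ by \eqref{FS}, and $|P_k\Phi_j-\Phi_j|\le k$ for every integer $k$. Lemma \ref{l:catch} with $F=\Phi_j/J$ gives
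\[
 \Phi_j(\eta_s)\le\Phi_j(\eta_{s'})+2r^3+2+J\sum_{y\in A^+}D_r(\eta_{s'};y).
\]
By Lemma \ref{l:thin}, the last term has negligible expectation. Hence $|\mathcal M_{s+1}-\mathcal M_s|\le3r^3$ except with negligible probability.

Truncate the increments at $3r^3$, centre them, and apply Azuma's inequality. All increments are at most $J$, so the truncation and the centring change the martingale by a negligible amount in $L^1$. Since $w^2/(Jr^6)\ge r$, we conclude that
\begin{equation}\label{conc}
 \PP\Big(\max_{s\le J}|\mathcal M_s-\mathcal M_0|>w\Big)\ \text{ is negligible.}
\end{equation}

\emph{Step 2. The location of the front.} For $s+r^3\le k<J$ we have
\[
 \rho(r^3)-\E[\eta_k(0)\mid\F_s]=\E[D_r(\eta_{k-r^3};0)\mid\F_s]\ge0.
\]
So by Lemma \ref{l:thin} and Markov's inequality, $\eta_s(0)=1$ implies $\mathcal M_s\ge\rho_\ell(J-s-r^3)-1$, except with negligible probability. By \eqref{conc},
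\begin{equation}\label{early}
 m_s(\HH_h;0)\text{ is negligible for all integers }0\le s\le\theta(h)-Cw.
\end{equation}

Conversely, if $\eta_k(0)=0$ for all integers $k<s$, then $\mathcal M_s\le\sum_{k<J-s}\rho(k)\le\rho_\ell(J-s)+C$. By \eqref{conc}, the origin is therefore occupied at some integer time $s\le\theta(h)+Cw$, except with negligible probability. Summing Lemma \ref{l:thin} over these $s$ and enlarging $C$, we get
\begin{equation}\label{late}
 \rho(r^3)-m_t(\HH_h;y)\text{ is negligible for }t\ge\theta(h)+Cw\text{ and }|y|\le2C_0r.
\end{equation}
By monotonicity, \eqref{early} remains true if $\HH_h$ is replaced by a smaller half-space, and \eqref{late} if it is replaced by a larger one.

\emph{Step 3. Almost additivity.} Let $h,h'\ge0$ with $h+h'\le J/C_4$, and start from $\HH_{h+h'}$. We use the identity $m_s(\HH_{h+h'};x)=m_s(\HH_{h+h'+x\cdot n};0)$.

Let $s=\lfloor\theta(h)-Cw\rfloor$, and suppose that $s\ge0$. By \eqref{early}, we have $\eta_s\cap B(0,C_0(J+1))\subset\HH_{h'}$ except with negligible probability. So, up to negligible errors,
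\[
 m_k(\HH_{h+h'};0)=0\ \ (k\le s),\qquad m_{s+k}(\HH_{h+h'};0)\le m_k(\HH_{h'};0)\ \ (k\le J).
\]
Summing over $k$ and using \eqref{rho} gives $\theta(h+h')\ge\theta(h)+\theta(h')-Cw$. If $s<0$, this inequality follows from the monotonicity of $\theta$.

Next let $s=\lceil\theta(h)+Cw\rceil$ and $A=\HH_{h'}\cap B(0,C_0(J+1))$. By \eqref{late}, $\E D_r(\eta_s;y)$ is negligible for $y\in A^+$. Lemma \ref{l:catch} with $F=m_k(\cdot\,;0)$, together with \eqref{FS}, gives up to negligible errors
\[
 m_{s+r^3+k}(\HH_{h+h'};0)\ge m_{r+k}(\HH_{h'};0)\qquad(k\le J-r).
\]
Summing over $k$ gives $\theta(h+h')\le\theta(h)+\theta(h')+Cw$.

Choosing $J$ of order $1+h+h'$, we have shown that
\[
 |\theta(h+h')-\theta(h)-\theta(h')|\le C(1+h+h')^{1/2+4\delta}.
\]
It follows that $\bar\theta(h)=\lim_k2^{-k}\theta(2^kh)$ exists, and that $|\theta(h)-\bar\theta(h)|\le C(1+h)^{1/2+4\delta}$. The function $\bar\theta$ is additive and nondecreasing, hence linear. We write $\bar\theta(h)=h/c_\ell(n)$. By \eqref{thetabd}, $1/C\le c_\ell(n)\le C_0$.

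\emph{Step 4. Conclusion.} Take $J$ to be a large multiple of $t$. The second estimate of the theorem, with $5\delta$ in place of $\delta$, follows from \eqref{late}, \eqref{rho} and $m_t\le\rho(t)$. The first follows from \eqref{early} at time $\lfloor t\rfloor$, applied to all sites of $B(0,r)$, and from \eqref{FS} for the remaining time. Here $\delta$ is arbitrarily small.

Finally, inside $B(0,C_0(t+1))$ the half-space with parameters $(n',h)$ is contained in the one with parameters $(n,h-C_0(t+1)|n-n'|)$. So \eqref{FS} and the two estimates give $|c_\ell(n)-c_\ell(n')|\le C_0|n-n'|$. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:pf}

\subsection{Overview of the proof}

We define an earliest and a latest arrival time from the laws of the processes $\eta^N$. In Section \ref{s:HJ} we compare locally with planar fronts to show that these are a super solution and a sub solution of \eqref{HJ}, and hence equal. Section \ref{s:concl} deduces statements (1) and (2), and Section \ref{s:speed} treats the limit $\ell\to\infty$.

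In Sections \ref{s:HJ} and \ref{s:concl}, \emph{negligible} means $O(\e^k)$ for every $k$. Let $\Theta_-(v)$ be the supremum of $0$ and of those $t>0$ for which there is an open ball $B\ni v$ such that
\[
 \sup\{\E\eta_{s/\e}(x):\ s\le t,\ \e x\in B\}\quad\text{is negligible.}
\]
Let $\Theta_+(v)$ be the infimum of those $t>0$ for which there is an open ball $B\ni v$ such that
\[
 \sup\{|\E\eta_{s/\e}(x)-\rho_\ell|:\ s\ge t,\ \e x\in B\}\quad\text{is negligible.}
\]
Then $\Theta_-$ is lower semicontinuous, $\Theta_+$ is upper semicontinuous, and $\Theta_-\le\Theta_+$.

By (IP), for each ball $B\subset G_0$ the initial configuration is $\e^{-1/2}$-rich in $\e^{-1}B$, except with negligible probability. So \eqref{FS} and Theorem \ref{t:inv} give
\begin{equation}\label{bdry}
 C_0^{-1}\dist(\cdot,G_0)\le\Theta_-\le\Theta_+\le C\dist(\cdot,G_0).
\end{equation}

\subsection{Identification of the arrival time}\label{s:HJ}

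\begin{lem}\label{l:visc}
In $\R^d\setminus\overline{G_0}$, the function $\Theta_+$ is a viscosity sub solution and $\Theta_-$ is a viscosity super solution of $H_\ell(\nabla\Theta)=1$.
\end{lem}

\begin{proof}
Let $\phi\in C^1$, and let $\Theta_+-\phi$ have a local maximum at $v_0\notin\overline{G_0}$. Put $t_0=\Theta_+(v_0)>0$ and $q=\nabla\phi(v_0)$. Suppose that $H_\ell(q)>1$, and choose $\delta>0$ with $1+2\delta<(1-\delta)H_\ell(q)$. For small $h>0$ we have $\Theta_+<t_0-h$ on the compact set
\[
 \{v:\ |v-v_0|\le4C_0h,\ q\cdot(v-v_0)\le-(1+\delta)h\}.
\]
Let $r=\lceil\e^{-1/4}\rceil$, and let $A$ be the set of sites $x$ with $|\e x-v_0|\le3C_0h$ and $q\cdot(\e x-v_0)\le-(1+2\delta)h$. By the definition of $\Theta_+$ and compactness, $\E D_r(\eta_{(t_0-h)/\e-r^3};y)$ is negligible uniformly for $y\in A^+$.

Put $s=\lfloor(t_0-\delta h)/\e\rfloor$ and $B'=B(v_0/\e,r^2)$. By Lemma \ref{l:catch}, up to a negligible error,
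\[
 \E\eta_s(x)\ge m_{t'}(A;x)\quad\text{for }x\in B',\qquad\text{where }t'=r+s-\frac{t_0-h}\e=\frac{(1-\delta)h+o(1)}\e.
\]
By \eqref{FS} we may replace $A$ by a half-space with normal $q/|q|$, at distance $(1+2\delta)h/(\e|q|)$ from $v_0/\e$. Theorem \ref{t:planar} and the choice of $\delta$ show that $\E\eta_s(x)\ge\rho_\ell$ on $B'$, up to a negligible error.

Hence the law of $\eta_s$ on $B'$ is at negligible distance from the law at time $r$ of the process started from $\one$. For the latter process, the values at sites $5C_0r$ apart are independent up to negligible errors, by \eqref{FS}. The ball $B'$ contains $\kappa r$ such sites, each occupied with probability at least $\rho_\ell$. So $\eta_s\cap B'\ne\emptyset$ except with negligible probability.

Summing Lemma \ref{l:thin} over $x\in B'$, we find that $\E D_r(\eta_{s'};y)$ is negligible, uniformly for $s'\ge s+\delta h/(2\e)$ and $|\e y-v_0|\le\kappa_0\delta h/4$. Therefore $\Theta_+(v_0)\le t_0-\delta h/3$, a contradiction.

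Now let $\Theta_--\phi$ have a local minimum at $v_0\notin\overline{G_0}$. Put $t_0=\Theta_-(v_0)>0$ and $q=\nabla\phi(v_0)$. Suppose that $H_\ell(q)<1$, and choose $\delta\in(0,\frac12)$ with $(1+\delta)H_\ell(q)<1-2\delta$. For small $h$ we have $\Theta_->t_0-h$ on
\[
 \{v:\ |v-v_0|\le4C_0h,\ q\cdot(v-v_0)\ge-(1-\delta)h\}.
\]
So at time $(t_0-h)/\e$ there is no particle in this macroscopic set, except with negligible probability.

If $q=0$, the set is the whole ball. If $q\ne0$, the particles in the ball lie in a half-space with normal $q/|q|$, at macroscopic distance $(1-\delta)h/|q|$ from $v_0$. We apply \eqref{FS} and, in the second case, monotonicity and Theorem \ref{t:planar}. They show that $\E\eta_{s/\e}(x)$ is negligible for $\e x$ in a small ball around $v_0$ and $s\in[t_0-h/2,t_0+\delta h]$. For $s\le t_0-h/2$ the same holds by the definition of $t_0$. Thus $\Theta_-(v_0)\ge t_0+\delta h$, a contradiction.
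\end{proof}

We recall the comparison argument; see \cite{CIL}. The bounded functions $w_\pm=1-e^{-\Theta_\pm}$ are a sub solution and a super solution of $w+H_\ell(\nabla w)=1$. Suppose that $w_+-w_->2\sigma>0$ at some point. For small $\beta,\beta'>0$, the function
\[
 w_+(v)-w_-(v')-|v-v'|^2/\beta'-\beta\langle v\rangle
\]
has a maximum larger than $\sigma$. At a maximizer we have $|v-v'|\le\sqrt{\beta'}$, and $\dist(v,G_0)\ge\sigma/C$ by \eqref{bdry}. So both points lie outside $\overline{G_0}$. As $H_\ell$ is Lipschitz, the two viscosity inequalities give $\sigma<w_+(v)-w_-(v')\le C\beta$. This is false for small $\beta$.

Hence $\Theta_+=\Theta_-$, and this common function $\Theta$ is a continuous solution of \eqref{HJ}. The same argument shows that \eqref{HJ} has no other solution.

\subsection{Proof of statements (1) and (2)}\label{s:concl}

Statement (1) for $A\subset\{\Theta>t\}$ follows from the definition of $\Theta_-$ and a union bound. For $A\subset\{\Theta<t\}$, both the law of $\eta_{t/\e}$ and $\nu^\ell$ are dominated by the law at time $t/\e$ of the process started from $\one$. On $\e^{-1}A$ the means of these three laws differ by negligible amounts, and this gives the bound in total variation.

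Since $\min c_\ell>0$, the function $\Theta$ is Lipschitz, and $\nabla\Theta\ne0$ almost everywhere outside $\overline{G_0}$. So $\{\Theta=t\}$ is a null set. By \eqref{rho} and \eqref{FS}, the measure $\nu^\ell$ has exponentially decaying correlations. Statement (2) now follows from (1) and Chebyshev's inequality.

\subsection{The limit $\ell\to\infty$}\label{s:speed}

In \eqref{rholow} we may take $\alpha$ close to $\alpha_+$ and $q$ close to $0$, so $\liminf\rho_\ell\ge\alpha_+$. The opposite bound follows from $\rho_\ell\le\rho(t)$ and Lemma \ref{l:hydro}(1) with $u_0=1$.

For the lower bound on the speed, let $c'<c_*$, and apply Lemma \ref{l:block} with a large $T$ and a small $b$. Consider the planar percolation along $\gamma_k=\lfloor k(c'T-2\sqrt d-1)n\rfloor$, whose steps have length at most $c'T$. Start from a half-space for which $0$ is a seed. With probability at least $\frac12$, at every time $kT$ there is a seed within distance $k$ of $\gamma_k$. By Theorem \ref{t:planar}, $c_\ell(n)\ge c'-(2\sqrt d+2)/T$ for all $n$ and all large $\ell$.

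For the upper bound, let $c'>c_*$, and let $\mu>0$ solve $\mu^2+f'(0)=c'\mu$. There is a function $U$ on $[0,\infty)$ with
\[
 U''+c'U'+f(U)=0,\quad U(0)=1,\quad U'<0,\quad U(s)\asymp e^{-\mu s},\quad|U''|\le C|U'|.
\]
Indeed, in the phase plane the trajectory which enters $(0,0)$ is steeper than that of the travelling wave; see \cite{AW}. It therefore passes $\alpha_+$ with nonzero slope, and it reaches $1$ because $f<0$ beyond $\alpha_+$. We set $U=1$ on $(-\infty,0)$.

For small $\beta>0$ let $\psi(v)=v\cdot n-\beta\langle v\rangle$ and $w=e^{\mu\psi}$. If $c''=c'+C\beta$ with $C$ large, then $U(\psi(v)-s_0-c''t)$ is a super solution of \eqref{RD} for every $s_0$, and
\begin{equation}\label{lin}
 e^{f'(0)T}\,\E_v[w(B_T)]\le e^{\mu c''T}w(v).
\end{equation}
Let $S=\int wu_0\,dv$. Since $f(u)\le Cu$, the heat kernel gives $u(1,\cdot)\le\min(1,CSe^{-\mu\psi})$. Comparison with the super solution yields
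\begin{equation}\label{nonlin}
 u(T,v)\le CSe^{\mu c''T}\qquad(|v|\le2\sqrt d),
\end{equation}
where $C$ does not depend on $T$.

Fix a continuous $\phi\ge1_{[0,1]^d}$ supported in $B(0,2\sqrt d)$. We claim that there is $C_5$, independent of $T$, such that for large $\ell$ and all $\eta$, $n$ and $z\in\Z^d$,
\begin{equation}\label{onestep}
 \sum_x\phi(x-z)\,m_T(\eta;x)\le C_5e^{\mu c''T}\sum_{y\in\eta}w(y-z).
\end{equation}
Otherwise, translate $z$ to $0$ and take a sequence of counterexamples $\eta^\ell$ with a profile $u_0$, along which $n$ converges and $\ell^{-d}\sum_{y\in\eta^\ell}w(y)\to S_\infty<\infty$. By Fatou's lemma, $\int wu_0\le S_\infty$.

If $S_\infty>0$, then Lemma \ref{l:hydro}(1) and \eqref{nonlin} give a contradiction when $C_5$ is large. If $S_\infty=0$, then every sequence $\zeta^\ell\le\eta^\ell$ has profile $0$. By \eqref{tele}, it suffices to show that
\[
 \sum_x\phi(x)Q_T^{\zeta}(y,x)\le C_5e^{\mu c''T}w(y)\qquad\text{for all $y$ and all }\zeta\le\eta^\ell.
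\]
For $|y|$ larger than a constant depending on $T$, this follows from \eqref{Qtail} with a large $a$. For bounded $y$ it follows from Lemma \ref{l:hydro}(2), \eqref{lin} and $\phi\le Cw$. This proves \eqref{onestep}.

Start from $\HH_0$, and let $a_k(z)$ be the mean density in $z+[0,1)^d$ at time $kT$. Then $a_0(z)\le Ce^{-\mu z\cdot n}$. Moreover, $\sum_{z'}w(z'-z)e^{-\mu z'\cdot n}$ is a finite constant times $e^{-\mu z\cdot n}$. Iterating \eqref{onestep} gives
\[
 a_k(z)\le C\big(C_\beta e^{\mu c''T}\big)^ke^{-\mu z\cdot n},
\]
where $C_\beta$ does not depend on $T$. By Theorem \ref{t:planar}, $c_\ell(n)\le c''+(\log C_\beta)/(\mu T)$ for all $n$ and all large $\ell$. We let $T\to\infty$, then $\beta\to0$, and then $c'\downarrow c_*$. This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
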